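\documentclass[11pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[bookmarks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{mainth}{Main Theorem}

\newcommand{\op}{\operatorname}
\newcommand{\Aut}{\op{Aut}}
\newcommand{\Out}{\op{Out}}
\newcommand{\Inn}{\op{Inn}}
\newcommand{\Alt}{\op{Alt}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\Li}{\mathrm{L}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Ma}{\mathrm{M}}

\title{On products of groups, indices and fixed-point-free elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
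\noindent Let the finite group $G=A_1\cdots A_n$ be the product of pairwise permutable subgroups, and let $\pi$ be a set of primes. We prove that $G=O_{\pi}(G)\times O_{\pi'}(G)$ if and only if every $\pi$-element of prime power order in $A_1\cup\dots\cup A_n$ has conjugacy class size (index) a $\pi$-number. The proof rests on an extension of the Fein--Kantor--Schacher theorem to products: whenever $G$ acts transitively on at least two points, some factor $A_i$ contains a fixed-point-free element of prime power order.
\end{abstract}

\section{Introduction and statement of results}

Throughout the paper, group means finite group. We are concerned with a question that belongs both to the theory of products of groups and to the study of conjugacy class sizes, or \emph{indices}: how much of the structure of a factorised group is determined by the indices of the elements of its factors? General accounts of the two subjects can be found in \cite{AFG} and \cite{CC}.

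\smallskip
The elements of the factors usually represent only a small part of the conjugacy classes, and the index of an element in a factor need not divide its index in the whole group. For this reason most results assume something about the way in which the factors are embedded. Subnormal factors are considered in \cite{ZGS}, pairwise mutually permutable factors in \cite{BCL}, and \emph{core-factorisations}, in which every factor of some chief series is covered by one of the two subgroups, in \cite{FMOpi}.

\smallskip
We use the following notation. The index of $x\in G$ is $i_G(x)=|G:C_G(x)|$. We write $\pi(G)$ for the set of primes dividing $|G|$, and $m_p$ for the $p$-part of an integer $m$. For a set of primes $\pi$, the group $G$ is \emph{$\pi$-decomposable} if $G=O_{\pi}(G)\times O_{\pi'}(G)$. Subgroups $A_1,\dots,A_n$ are \emph{pairwise permutable} if $A_iA_j=A_jA_i$ for all $i,j$. When $G=AB$, this condition on $A$ and $B$ holds automatically. The symmetric and alternating groups of degree $m$ are $\Sigma_m$ and $\Alt_m$; otherwise we follow \cite{Atl} and \cite{LPS} for simple groups and their subgroups.

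\smallskip
Liu, Wang and Wei \cite{LWW} showed that a Sylow $p$-subgroup is a direct factor of $G$ as soon as $p$ divides the index of no $p'$-element of prime power order. Felipe, Kazarin, Mart\'inez-Pastor and Sotomayor \cite{FKMS} proved that in an arbitrary product $G=AB$ it suffices to test the elements of $A\cup B$. Their theorem concerns one prime and two factors. For more factors, a criterion of this kind is known when they are pairwise mutually permutable \cite[Theorem 1.1]{BCL}. For a set of primes $\pi$, it is known when $G=AB$ is a core-factorisation and $G$ has a Hall $\pi$-subgroup \cite[Theorem A]{FMOpi}, and it is asked in that paper whether the assumption on the factorisation can be dropped. We remove all of these restrictions.

\begin{mainth}
Let the group $G=A_1\cdots A_n$ be the product of pairwise permutable subgroups, and let $\pi$ be a set of primes. Then $i_G(x)$ is a $\pi$-number for every $\pi$-element of prime power order $x\in A_1\cup\dots\cup A_n$ if and only if $G$ is $\pi$-decomposable.
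\end{mainth}

The main theorem of \cite{FKMS} is the case $n=2$, $\pi=p'$, and it is not used in our proof. Instead we establish a result about arbitrary subgroups of a product, in which indices play no role.

\begin{theorem}\label{der}
Let the group $G=A_1\cdots A_n$ be the product of pairwise permutable subgroups, and let $H$ be a proper subgroup of $G$. Then some element of prime power order in $A_1\cup\dots\cup A_n$ lies in no conjugate of $H$. Equivalently, if $G$ acts transitively on a set with more than one point, then some $A_i$ contains a fixed-point-free element of prime power order.
\end{theorem}

For $n=1$ this is the theorem of Fein, Kantor and Schacher \cite{FKS}, which we use. For $n\geq 2$ it may well happen that no factor is transitive. The Fein--Kantor--Schacher theorem was applied to indices in \cite{ZGS} and \cite{FKMS}, and Theorem \ref{der} allows us to apply the same idea directly to a product.

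A $\pi$-decomposable group obviously satisfies the condition on the indices. The next lemma reduces the other implication to $\pi$-separability, which is proved in Corollary \ref{sep}.

\begin{lemma}\label{pisep}
Let $G=A_1\cdots A_n$ satisfy the condition on the indices in the Main Theorem. If $G$ is $\pi$-separable, then it is $\pi$-decomposable.
\end{lemma}
\begin{proof}
Let $K$ be a Hall $\pi'$-subgroup of $G$, and let $x\in A_1\cup\dots\cup A_n$ have prime power order. If $x$ is a $\pi'$-element, then it lies in a conjugate of $K$. If $x$ is a $\pi$-element, then a Hall $\pi'$-subgroup of $C_G(x)$ is one of $G$, so $x$ lies in a conjugate of $C_G(K)$. Theorem \ref{der} gives $G=KC_G(K)$. Thus $K$ is normal and is centralised by a Hall $\pi$-subgroup of $G$.
\end{proof}

We record two consequences. The first extends \cite[Corollary 1.2]{FKMS} and \cite[Theorem A(2)]{FMOpi}.

\begin{corollary}
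Let $G=A_1\cdots A_n$ be a product of pairwise permutable subgroups. Then $i_G(x)$ is a $\pi$-number for every element of prime power order $x\in A_1\cup\dots\cup A_n$ if and only if $G=O_{\pi}(G)\times O_{\pi'}(G)$ with $O_{\pi'}(G)$ abelian.
\end{corollary}

Indeed, once $G$ is $\pi$-decomposable, a $\pi'$-element whose index is a $\pi$-number is central, and Lemma \ref{many}(a) below applies. The second consequence is Theorem \ref{der} for $H=N_G(K)$.

\begin{corollary}
Let $G=A_1\cdots A_n$ be a product of pairwise permutable subgroups, and let $K\leq G$. If each element of prime power order in $A_1\cup\dots\cup A_n$ normalises some conjugate of $K$, then $K\unlhd G$. In particular, $G$ has a normal Sylow $p$-subgroup if and only if each $p'$-element of prime power order in $A_1\cup\dots\cup A_n$ normalises some Sylow $p$-subgroup.
\end{corollary}

Permutability cannot be omitted from either theorem. The group $\Sigma_3$ is the setwise product of three subgroups of order $2$; take $\pi=\{3\}$ and $|H|=2$. Nor can prime power order be replaced by prime order. Let $G=\langle a\rangle\times\langle b,c\rangle\cong C_9\times\Sigma_3$, with $b$ of order $3$ and $c$ of order $2$. Then $G=AB$ for $A=\langle a,c\rangle$ and $B=\langle ab\rangle$; take $\pi=\{3\}$ and $H=A$.

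\smallskip
Our proofs depend on the classification of finite simple groups, chiefly through \cite{FKS} and the work of Liebeck, Praeger and Saxl \cite{LPS,LPS2}. When $n\geq 3$ we also need the strong multiple factorisations of almost simple groups, which were classified by Baddeley and Praeger \cite{BP}.

\section{Preliminary results}

We start with some standard facts on products of two subgroups.

\begin{lemma}\label{two}
Let $G=AB$, and let $p$ be a prime.
\begin{itemize}
\item[\emph{(a)}] For every $g\in G$ we have $G=AB^g$ and $|G||A\cap B^g|=|A||B|$. In particular, if a Sylow $p$-subgroup of $A$ lies in a conjugate of $B$, then $p$ does not divide $|G:B|$.
\item[\emph{(b)}] Some Sylow $p$-subgroup of $G$ is the product of a Sylow $p$-subgroup of $A$ and a Sylow $p$-subgroup of $B$.
\item[\emph{(c)}] In a $2$-transitive action of $G$, either $A$ or $B$ is transitive.
\end{itemize}
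\end{lemma}
\begin{proof}
Part (a) is elementary, and (b) follows from \cite[1.3.2]{AFG}. In (c), let $1+\chi$ be the permutation character, with $\chi$ irreducible. If both $A$ and $B$ are intransitive, then $\chi$ is a constituent of both $(1_A)^G$ and $(1_B)^G$. But the inner product of these characters is $1$, since $G=AB$.
\end{proof}

Whenever $G=A_1\cdots A_n$ is a product of pairwise permutable subgroups, we write
$$D_i=\prod_{j\neq i}A_j .$$
Thus $G=D_iA_i$, and $A_i\leq D_j$ for $j\neq i$. For $n=2$ we have $D_1=A_2$ and $D_2=A_1$.

\begin{lemma}\label{many}
Let $G=A_1\cdots A_n$ be a product of pairwise permutable subgroups.
\begin{itemize}
\item[\emph{(a)}] Each Sylow $p$-subgroup of $G$ is generated by conjugates of $p$-elements of $A_1\cup\dots\cup A_n$.
\item[\emph{(b)}] If $D_i\leq Y\leq G$, then $Y$ is the product of the pairwise permutable subgroups $A_i\cap Y$ and $A_j$, $j\neq i$.
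\item[\emph{(c)}] $|G:D_i|$ divides $|A_i|$, and $\prod_{i=1}^n|G:D_i|$ divides $|G|$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows by induction on $n$ from Lemma \ref{two}(b), and (b) from Dedekind's law. For (c), note that $|G:D_i|=|A_i:A_i\cap D_i|$. Also $D_1\cap\dots\cap D_{i-1}$ contains $A_i$, so its product with $D_i$ is $G$. By induction, $|G:D_1\cap\dots\cap D_n|=\prod_i|G:D_i|$.
\end{proof}

Let $X$ and $H$ be subgroups of $G$. We say that $X$ is \emph{subordinate to $H$ in $G$} if every element of prime power order of $X$ lies in a $G$-conjugate of $H$, that is, fixes a coset of $H$. Theorem \ref{der} says that the factors of a product cannot all be subordinate to one proper subgroup. Note that if $G=HN$ with $N\unlhd G$, then the conjugating elements can be chosen in $N$.

\begin{lemma}\label{fks}
Let $G$ act transitively on a set with more than one point.
\begin{itemize}
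\item[\emph{(a)}] \textup{(\cite[Theorem 1]{FKS})} $G$ contains a fixed-point-free element of prime power order. Hence a subgroup which is subordinate to a point stabiliser is intransitive.
\item[\emph{(b)}] If the degree is a power of a prime $p$, then a Sylow $p$-subgroup of $G$ is not generated by elements having fixed points.
\end{itemize}
\end{lemma}
\begin{proof}
In (b), a Sylow $p$-subgroup $P$ is transitive. A maximal subgroup of $P$ containing one point stabiliser is normal, so it contains them all.
\end{proof}

For subgroups $X$ and $K$ of $G$, let $\Aut_X(K)$ be the group of automorphisms of $K$ induced by $N_X(K)$. If $Z(K)=1$, we identify $K$ with $\Inn(K)$. Part (c) of the next lemma is a version of a theorem of Praeger and Schneider \cite{PS} on transitive subgroups of wreath products.

\begin{lemma}\label{desc}
Let $N=N_1\times\dots\times N_l$ be a normal subgroup of $G$ with $Z(N)=1$, and suppose that $G$ permutes the $N_j$. Let $D,X\leq G$ with $G=DN$. Then, for each $j$:
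\begin{itemize}
\item[\emph{(a)}] $\Aut_G(N_j)=\Aut_D(N_j)N_j$.
\item[\emph{(b)}] If $X$ is subordinate to $D$ in $G$, then $\Aut_X(N_j)$ is subordinate to $\Aut_D(N_j)$ in $\Aut_G(N_j)$.
\item[\emph{(c)}] If $G=DX$, then $\Aut_G(N_j)=\Aut_D(N_j)\Aut_X(N_j)$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) holds because $N_G(N_j)=N_D(N_j)N$. An element of prime power order of $\Aut_X(N_j)$ is induced by an element of prime power order of $N_X(N_j)$. In (b), the latter has an $N$-conjugate in $D$, and this conjugate still normalises $N_j$.

For (c), put $Y_j=N_j\cap\Aut_D(N_j)$ and $Y=Y_1\times\dots\times Y_l\leq N$. Then $D$ normalises $Y$, and $D\cap N\leq Y$. So the right cosets of $DY$ in $G$ may be identified with the points of $\Gamma_1\times\dots\times\Gamma_l$, where $\Gamma_j$ is the set of right cosets of $Y_j$ in $N_j$. An element $dz$, with $d\in D$ and $z\in N$, acts by $Yy\mapsto Yy^dz$. Hence $G$ permutes the coordinates as it permutes the $N_j$, and $N_G(N_j)$ acts on $\Gamma_j$ as $\Aut_G(N_j)$ acts on the cosets of $\Aut_D(N_j)$.

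Let $\Delta$ be an orbit of $N_X(N_j)$ on $\Gamma_j$. For $x\in X$, the subset $\Delta^x$ of $\Gamma_{j^x}$ depends only on $j^x$. The points whose $j^x$-coordinate lies in $\Delta^x$ for all $x\in X$ form a non-empty $X$-invariant set. Since $X$ is transitive, $\Delta=\Gamma_j$, which proves (c).
\end{proof}

A subgroup of a direct product is \emph{subdirect} if it projects onto every factor. The following is Scott's lemma \cite{Sco}, together with the usual description of the normaliser of a diagonal subgroup.

\begin{lemma}\label{scott}
Let $N=T_1\times\dots\times T_r\unlhd G$, where each $T_j$ is isomorphic to the non-abelian simple group $T$, and let $C_G(N)=1$. Then $|G:N|$ divides $|\Out(T)|^r\,r!$.

Suppose that $G=DN$ and that $D\cap N$ is subdirect. Then there is a $G$-invariant partition of $\{T_1,\dots,T_r\}$ into blocks such that $D\cap N$ is a direct product of full diagonal subgroups, one for each block. If there are $l$ blocks, all of size $k$, then $|D\cap N|=|T|^l$ and $D$ embeds in $(\Aut(T)\times\Sigma_k)\wr\Sigma_l$. In particular, $|G:N|$ divides $(|\Out(T)|\,k!)^l\,l!$.
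\end{lemma}

We close the section with some arithmetic. A \emph{primitive prime divisor} of $q^e-1$ is a prime modulo which $q$ has order $e$; it is congruent to $1$ modulo $e$.

\begin{lemma}\label{arith}
Let $a,b,k,l$ be positive integers, $p$ a prime and $q$ a prime power.
\begin{itemize}
\item[\emph{(a)}] $(k!)_p\leq p^{(k-1)/(p-1)}$. Consequently, if $a^l$ divides $b^l\,l!$, then $a$ divides $b$.
\item[\emph{(b)}] \textup{(Zsigmondy \cite{Zsi})} If $e\geq 2$, then $q^e-1$ has a primitive prime divisor, unless $(q,e)=(2,6)$, or $e=2$ and $q$ is a Mersenne prime.
\item[\emph{(c)}] \textup{(Sylvester, see \cite{Erd})} A product of $k$ consecutive integers greater than $k$ has a prime divisor greater than $k$.
\end{itemize}
\end{lemma}

\section{Preliminaries on (almost) simple groups and their prime graphs}

In this section $T$ is a non-abelian simple group.

\begin{lemma}\label{out}
\begin{itemize}
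\item[\emph{(a)}] \textup{(\cite[Lemma 3.1]{LNTT})} $|T|_p>|\Out(T)|_p$ for every $p\in\pi(T)$.
\item[\emph{(b)}] Some odd prime in $\pi(T)$ does not divide $|\Out(T)|$.
\item[\emph{(c)}] If $k\geq 2$ and $p\in\pi(T)$ is odd, then $|T|_p^{k-1}$ does not divide $|\Out(T)|\,k!$.
\item[\emph{(d)}] If $k\geq 3$, then $|T|^{k-2}$ does not divide $|\Out(T)|\,k!$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (b) is clear when $\Out(T)$ is a $2$-group. For groups of Lie type it is a well-known consequence of Zsigmondy's theorem (see \cite[2.4, Proposition B]{LPS}). If (c) failed, then (a) and Lemma \ref{arith}(a) would give $k-1\leq (k-1)/2$. If (d) failed, a prime $p\geq 5$ in $\pi(T)$ would give $k-2\leq (k-1)/4$ in the same way.
\end{proof}

The next result is part of \cite[Corollary 5 and Table 10.7]{LPS2}; the list for maximal subgroups is reproduced in \cite{BC}. We regard $\Sp_{2m}(q)$, for $q$ even, as $\Omega_{2m+1}(q)$, and $\PSp_4(q)$ as $\Omega_5(q)$.

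\begin{lemma}\label{list}
Let $M$ be a maximal subgroup of $T$ with $\pi(M)=\pi(T)$. Up to automorphisms of $T$, one of the following holds.
\begin{itemize}
\item[\emph{(i)}] $T=\Alt_m$ with $m\geq 7$, and $M$ is the stabiliser of a $k$-subset, where $1\leq k<m/2$ and none of $m-k+1,\dots,m$ is prime.
\item[\emph{(ii)}] $m$ is even, and either $T=\Omega_{2m+1}(q)$, with $(m,q)\neq(2,2),(2,3)$, and $M$ is the stabiliser of a non-degenerate hyperplane of minus type; or $T=\POm^+_{2m}(q)$, with $m\geq 4$, and $M$ is the stabiliser of a non-singular $1$-space.
\item[\emph{(iii)}] $(T,M)$ appears in Table \ref{small}.
\end{itemize}
\end{lemma}

\begin{table}[ht!]
$$\begin{array}{l|l|c||l|l|c|c|c|c}
\hline
T & M & s & T & M & s & |T|_s & \chi(1) & c\\
\hline
\Alt_6 & \Alt_5 & 3 & \Un_3(3) & \Li_2(7) & 3 & 3^3 & 6 & 0\\
\Li_6(2) & 2^5{:}\Li_5(2) & 7 & \Un_3(5) & \Alt_7 & 5 & 5^3 & 20 & 0\\
\Un_4(2) & 2^4{:}\Alt_5,\ \Sigma_6 & 3 & \Un_4(3) & \Li_3(4),\ \Alt_7 & 3 & 3^6 & 21 & 3\\
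\PSp_4(7) & \Alt_7 & 7 & \Un_5(2) & \Li_2(11) & 3 & 3^5 & 10 & -2\\
\Sp_6(2) & \Sigma_8 & 3 & \Un_6(2) & \Ma_{22} & 3 & 3^6 & 22 & 4\\
\Omega_8^+(2) & 2^6{:}\Alt_8,\ \Alt_9 & 5 & \mathrm{G}_2(3) & \Li_2(13) & 3 & 3^6 & 14 & -1\\
{}^2\mathrm{F}_4(2)' & \Li_2(25) & 3 & \mathrm{HS} & \Ma_{22} & 5 & 5^3 & 22 & 2\\
\Ma_{11} & \Li_2(11) & 3 & \mathrm{McL} & \Ma_{22} & 5 & 5^3 & 22 & 2\\
\Ma_{12} & \Ma_{11},\ \Li_2(11) & 3 & \mathrm{Co}_2 & \Ma_{23} & 5 & 5^3 & 23 & 3\\
\Ma_{24} & \Ma_{23} & 3 & \mathrm{Co}_3 & \Ma_{23} & 5 & 5^3 & 23 & 3\\
\hline
\end{array}$$
\caption{The remaining maximal subgroups with $\pi(M)=\pi(T)$}\label{small}
\end{table}

The additional columns of Table \ref{small} are obtained from \cite{Atl}. For each $T$ in the table, the odd prime $s$ satisfies
\begin{equation}\label{eqs}
|T:M|_s^4>|\Aut(T)|_s
\end{equation}
for every maximal subgroup $M$ with $\pi(M)=\pi(T)$, including those in (ii). In the right half of the table, $T$ has an irreducible character $\chi$ of the given degree which takes the value $c$ on every non-trivial $s$-element of $M$.

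\begin{lemma}\label{cyc}
Let $(T,M)$ be as in Lemma \ref{list}. Assume that either \emph{(ii)} holds, or $T$ is one of $\Alt_{10}$, $\Li_6(2)$, $\PSp_4(7)$, $\Omega_8^+(2)$. Then there is an odd prime $r$, dividing $|T:M|$ but not $|\Out(T)|$, such that every $r$-subgroup which is subordinate to $M$ in $T$ is cyclic. In case \emph{(ii)}, $r$ depends only on $T$, and $|T:M|_r^2\geq|T|_r$.
\end{lemma}
\begin{proof}
Suppose that (ii) holds, with $q=t^f$ and $t$ prime. Let $r$ be a primitive prime divisor of $t^{fm}-1$, if there is one; then $r$ divides $q^{m/2}+1$. Otherwise, either $(m,q)\in\{(2,8),(6,2)\}$ and we take $r=7$, or $m=2$, $q>3$ is a Mersenne prime, and we take an odd prime $r$ dividing $q-1$. In these cases $r$ divides $q^{m/2}-1$. In all cases $r$ is odd, $r$ does not divide $|\Out(T)|$, and $|T|_r=(q^m-1)_r^2$.

Write the natural module as $V=V_0\perp V_1\perp V_2$, where $\dim V_0\leq 1$, and $V_1$, $V_2$ are non-degenerate of dimension $m$. We take both of minus type if $r$ divides $q^{m/2}+1$, and both of plus type otherwise. Then $V_1\perp V_2$ has plus type. The group $\Omega(V_j)$ has a cyclic subgroup $R_j$ of order $(q^m-1)_r$ which acts semiregularly on the non-zero vectors of $V_j$. So $R=R_1\times R_2$ is a Sylow $r$-subgroup of $T$.

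Let $x\in R\setminus(R_1\cup R_2)$. As $x$ has odd order, it acts trivially on any invariant non-singular $1$-space, and on the quotient of $V$ by any invariant non-degenerate hyperplane. If $\dim V=2m$, then $x$ fixes no non-zero vector, and hence no non-singular $1$-space. If $\dim V=2m+1$, then the only non-degenerate hyperplane fixed by $x$ is $[V,x]=V_1\perp V_2$, which has plus type. Thus $x$ lies in no conjugate of $M$. A subgroup of $R$ which is subordinate to $M$ is therefore contained in $R_1\cup R_2$, and so in $R_1$ or $R_2$. This applies to a conjugate of a Sylow $r$-subgroup of $M$, whence $|T:M|_r\geq|R_1|$.

For $(\PSp_4(7),\Alt_7)$ take $r=5$: the Sylow $5$-subgroups of $T$ are cyclic of order $25$. For $\Alt_{10}$, $\Li_6(2)$ and $\Omega_8^+(2)$ take $r=5$, $7$ and $5$, respectively. Then $|T|_r=r^2$, $|M|_r=r$, and $T$ has non-conjugate subgroups of order $r$. So a subordinate $r$-subgroup has order at most $r$.
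\end{proof}

\begin{lemma}\label{index}
\begin{itemize}
\item[\emph{(a)}] No proper subgroup of $T$ has index dividing $|\Out(T)|$.
\item[\emph{(b)}] Let $T\leq L\leq\Aut(T)$ and $L=L_1L_2$, where $L_iT=L$ and $T\not\leq L_i$. Put $d_i=|L:L_i|$. If $k\geq 2$, then $(d_1d_2)^k$ does not divide $|\Aut(T)|\,k!$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Otherwise some maximal subgroup $M$ has such an index, and $\pi(M)=\pi(T)$ by Lemma \ref{out}(a). In cases (i) and (iii) of Lemma \ref{list} we have $|T:M|>|\Out(T)|$, and case (ii) is excluded by Lemma \ref{cyc}.

(b) Assume the contrary, and put $K_i=L_i\cap T$, so that $d_i=|T:K_i|$. By Lemma \ref{out}(c), every odd prime in $\pi(T)$ divides both $|K_1|$ and $|K_2|$.

Suppose that $|K_2|$ is odd. Write $|T|_2=2^a$ and $|\Out(T)|_2=2^b$, so that $b<a$. Then $2^{ka}(d_1)_2^k\leq 2^{a+b+k-1}$. This forces $d_1$ to be odd, so $\pi(K_1)=\pi(T)$, and it also gives $a\leq b+1$. The only group in Lemma \ref{list} with $|T|_2\leq 2|\Out(T)|_2$ is $\Alt_6$. But there $K_1=\Alt_5$ has even index. By symmetry, $\pi(K_1)=\pi(K_2)=\pi(T)$.

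Let $T=\Alt_m$ with $m\geq 7$. Then $K_i$ is intransitive by Lemma \ref{list}, and it contains a cycle of prime length greater than $m/2$. Its unique orbit of length greater than $m/2$ is invariant under $L_i$. So $L_2$ fixes a proper non-empty subset, and $L_1$, being intransitive, is not transitive on the subsets of that size. This contradicts $L=L_1L_2$.

In the other cases, (\ref{eqs}) or Lemma \ref{cyc} provides an odd prime $s$ with $(d_i)_s^4>|\Aut(T)|_s$ for $i=1,2$. Then
$$(d_1d_2)_s^k>|\Aut(T)|_s\,s^{2(k-2)}\geq|\Aut(T)|_s\,(k!)_s,$$
a contradiction.
\end{proof}

The next two lemmas are needed only for products of three or more subgroups.

\begin{lemma}\label{triple}
Let $T\leq L\leq\Aut(T)$. Let $M_1,\dots,M_n$, with $n\geq 3$, be maximal subgroups of $L$ not containing $T$, such that $L=M_i(M_j\cap M_k)$ whenever $i,j,k$ are distinct. Then $n=3$ and, up to renumbering and automorphisms of $T$, one of the following holds.
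\begin{itemize}
\item[\emph{(a)}] $T=\Sp_{2m}(q)'$ with $m\geq 2$ and $q\in\{2,4\}$. The subgroups $M_1$ and $M_2$ have types $\Or^+_{2m}(q)$ and $\Or^-_{2m}(q)$, and $M_3$ has type $\Sp_{2a}(q^b)$ with $ab=m$, or type $\mathrm{G}_2(q)$ with $m=3$.
\item[\emph{(b)}] $T=\POm_8^+(3)$, and the subgroups $M_i\cap T$ are $3^6{:}\Li_4(3)$, $\Omega_7(3)$ and $\Omega_8^+(2)$. In particular, $|L:M_1|=1120$ and $|L:M_2|=1080$.
\end{itemize}
\end{lemma}
\begin{proof}
Such configurations are classified in \cite{BP}. We explain how the form stated here is read off from the tables of maximal factorisations in \cite{LPS}, with the corrections collected in \cite[Section 2.2]{GLWX}.

Any three of the $M_i$ factorise $L$ in pairs, and the product of their indices divides $|L|$. In the tables, three subgroups factorising $L$ in pairs occur only if $T$ is $\Sp_{2m}(q)'$ with $q$ even, $\POm_8^+(q)$, $\Omega_7(3)$ or $\Ma_{12}$. In the last two cases the divisibility condition always fails. In the symplectic case, the only triples not listed in (a) have types $\Or_4^-(q)$, $\Sp_2(q^2)$ and $\Sp_4(q^{1/2})$, with $q\in\{4,16\}$. Here the prime $q+1$ divides all three indices, but its cube does not divide $|L|$.

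Let $T=\POm_8^+(q)$, and let $r$ be as in Lemma \ref{cyc}. As $|L|_r=(q^2+1)_r^2$, one of the three indices is not divisible by $(q^2+1)_r$. There are two possibilities for the corresponding subgroup. It may be of type $\Omega_8^+(2)$ with $q=3$, and then the divisibility condition at the prime $3$ leads to (b). Or it is of type $\Or_4^-(q)\wr\Sigma_2$ with $q\in\{2,4\}$, and the other two are of type $\Omega_7(q)$. If $q=4$, the product of the indices is then $4|T|$, whereas $|L:T|\leq 2$. If $q=2$, then $L=T$ would be a product of subgroups $\mathrm{G}_2(2)$ and $(\Alt_5\times\Alt_5).2^2$ with trivial intersection. This contradicts Lemma \ref{two}(a), since both contain involutions of the class $2E$.

Finally, every triple contains exactly one subgroup of type $\Or^-_{2m}(q)$ in (a), and exactly one of type $\Omega_8^+(2)$ in (b). Hence $n=3$.
\end{proof}

\begin{lemma}\label{triple2}
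In the situation of Lemma \ref{triple}, let $C_i\leq L$ satisfy $L=M_iC_i$ for $i=1,2,3$.
\begin{itemize}
\item[\emph{(a)}] For some $i$, there is an odd prime in $\pi(T)$ which does not divide $|M_i\cap T|$.
\item[\emph{(b)}] Every prime divisor of $2|\Out(T)|$ divides $|C_i\cap T|$ for some $i$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) For $\Sp_6(2)$ take $i=2$ and the prime $7$. For the other symplectic groups take $i=1$ and a primitive prime divisor of $q^{2m}-1$. For $\POm_8^+(3)$ take $i=1$ and the prime $7$.

(b) Since $|L:M_i|$ divides $|C_i|$, a prime $p$ divides $|C_i\cap T|$ whenever $|L:M_i|_p>|L:T|_p$. For $\POm_8^+(3)$ we have $|\Out(T)|=24$, while $32$ divides $1120$ and $27$ divides $1080$. In the symplectic case $\Out(T)$ is a $2$-group, and $|L:M_1|_2=q^m/2>|L:T|$ unless $T=\Alt_6$. In that case $L\leq\Sigma_6$ and $10$ divides $|C_1|$. If $|C_1\cap T|$ were odd, then $C_1$ would have order $10$; but every subgroup of order $10$ of $\Sigma_6$ lies in $\Alt_6$.
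\end{proof}

We end with the Main Theorem for simple groups, in a slightly stronger form. The \emph{prime graph} $\Gamma(T)$ has vertex set $\pi(T)$, and two primes are adjacent if their product is the order of an element of $T$.

\begin{lemma}\label{simple}
Suppose that, for each $p\in\pi\cap\pi(T)$, there is an element $x_p\in T$ of order $p$ such that $i_T(x_p)$ is a $\pi$-number. Then $T$ is a $\pi$-group or a $\pi'$-group.
\end{lemma}
\begin{proof}
Assume that $\sigma=\pi\cap\pi(T)$ and $\rho=\pi(T)\setminus\pi$ are both non-empty. For $s\in\sigma$ and $p\in\rho$, the element $x_s$ centralises a Sylow $p$-subgroup. So every prime in $\sigma$ is adjacent to every prime in $\rho$, and $\Gamma(T)$ is connected. By \cite{Wil} and \cite{Kon}, this excludes the sporadic groups, the exceptional groups other than $\mathrm{E}_7(q)$, and the groups $\Li_2(q)$, $\Li_3(q)$, $\Un_3(q)$, $\Li_6(2)$, $\Un_4(2)$, $\Sp_6(2)$ and $\Omega_8^+(2)$.

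Let $T=\Alt_m$ with $m\geq 7$, and let $s$ be the largest prime in $\sigma$. A $p'$-element which centralises a Sylow $p$-subgroup $P$ of $T$ moves only fixed points of $P$. Hence $s\leq (m\bmod p)<p$ for every $p\in\rho$. Thus $\rho$ consists of the primes in the interval $(s,m]$, and none of them divides $m(m-1)\cdots(m-s+1)$. If $m<2s$ this is absurd, because every prime in $\rho$ is one of the factors. If $m\geq 2s$, it contradicts Lemma \ref{arith}(c).

So $T$ is one of the groups in Table \ref{tori}, of characteristic $t$, say. A Sylow $t$-subgroup of $T$ contains its centraliser, so $t\in\sigma$. Let $h$ be as in the table. Since $h\geq 4$ and $(q,h)\neq(2,6)$, there are primitive prime divisors of $q^h-1$. If $r$ is any one of them, an element of order $r$ is regular semisimple, and its centraliser is a maximal torus $S$ as in the table (see \cite[Sections 1 and 3]{VV}). Thus $r$ is not adjacent to $t$, and so $r\in\sigma$. Consequently $|T:S|=i_T(x_r)$ is a $\pi$-number. But the last column shows that every prime in $\pi(T)$ which is not a primitive prime divisor of $q^h-1$ divides $|T:S|$. Hence $\rho$ is empty, a contradiction.
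\end{proof}

\begin{table}[ht!]
{\small
\renewcommand{\arraystretch}{1.4}
$$\begin{array}{l|c|c|l}
\hline
T & h & \mbox{Torus} & t'\mbox{-part of } |T:S|\\
\hline
\Li_m(q),\ m\geq 4 & m & \frac{q^m-1}{q-1} & \prod_{i=1}^{m-1}(q^i-1)\\
\Un_m(q),\ m\geq 5 \mbox{ odd} & 2m & \frac{q^m+1}{q+1} & \prod_{i=1}^{m-1}(q^i-(-1)^i)\\
\Un_m(q),\ m\geq 4 \mbox{ even} & 2m-2 & q^{m-1}+1 & (q^m-1)\prod_{i=2}^{m-2}(q^i-(-1)^i)\\
\PSp_{2m}(q),\ \Omega_{2m+1}(q) & 2m & q^m+1 & (q^m-1)\prod_{i=1}^{m-1}(q^{2i}-1)\\
\POm^-_{2m}(q),\ m\geq 4 & 2m & q^m+1 & \prod_{i=1}^{m-1}(q^{2i}-1)\\
\POm^+_{2m}(q),\ m\geq 4 & 2m-2 & (q^{m-1}+1)(q+1) & (q^m-1)(q^{m-1}-1)(q-1)\prod_{i=2}^{m-2}(q^{2i}-1)\\
\mathrm{E}_7(q) & 18 & (q+1)(q^6-q^3+1) & (q-1)(q^3+1)(q^9-1)\prod_{i=3}^{7}(q^{2i}-1)\\
\hline
\end{array}$$}
\caption{The tori $S$; the third column gives the order in the simply connected group}\label{tori}
\end{table}

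\section{The minimal counterexample: reduction to the almost simple case}

We first describe a configuration to which both theorems reduce, and we derive the $\pi$-separability required for the Main Theorem. We then turn to a minimal counterexample to Theorem \ref{der}.

\subsection{Products with a non-abelian minimal normal subgroup}\label{config}

In Lemmas \ref{r1}--\ref{r3} we assume the following hypotheses.
\begin{description}
\item[(H1)] $G=A_1\cdots A_n$ is a product of pairwise permutable subgroups, with $n\geq 2$.
\item[(H2)] $N=T_1\times\dots\times T_r$ is a minimal normal subgroup of $G$ with $C_G(N)=1$, where each $T_j$ is isomorphic to the non-abelian simple group $T$.
\item[(H3)] $G=D_iN$ and $N\not\leq D_i$, for every $i$.
\end{description}
We identify $T$ with $T_1$, and set
$$L=\Aut_G(T_1),\qquad L_i=\Aut_{D_i}(T_1),\qquad C_i=\Aut_{A_i}(T_1),\qquad d_i=|L:L_i|.$$
Then $L$ is almost simple with socle $T$, and Lemma \ref{desc} gives
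\begin{equation}\label{comp}
L=L_iT=L_iC_i,\qquad\mbox{with } C_i\leq L_j \mbox{ for } j\neq i.
\end{equation}
We call $D_i$ \emph{diagonal} if $D_i\cap N$ is subdirect in $N$. Each $D_i$ permutes the $T_j$ transitively. So, if $D_i$ is diagonal, its blocks in Lemma \ref{scott} have a common size, which is at least $2$ by (H3).

\begin{lemma}\label{r1}
For every $i$, the index $|G:D_i|$ does not divide $|G:N|$, and $A_i\cap N\neq 1$. If $D_i$ is not diagonal, then $T\not\leq L_i$ and $d_i^{\,r}$ divides $|G:D_i|$.
\end{lemma}
\begin{proof}
Let $K_i$ be the projection of $D_i\cap N$ on $T_1$. The projections on the other factors are conjugate to it, so $|T:K_i|^r$ divides $|N:D_i\cap N|=|G:D_i|$.

Suppose that $|G:D_i|$ divides $|G:N|$. By Lemmas \ref{scott} and \ref{arith}(a), $|T:K_i|$ divides $|\Out(T)|$. Hence $K_i=T$ by Lemma \ref{index}(a), and $D_i$ is diagonal, with $l$ blocks of size $k\geq 2$, say. Now $|T|^{(k-1)l}$ divides $(|\Out(T)|\,k!)^l\,l!$. Thus $|T|^{k-1}$ divides $|\Out(T)|\,k!$, contrary to Lemma \ref{out}(c).

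Since $|G:D_i|$ divides $|A_i|$, it follows that $A_i\cap N\neq 1$. This holds for every $i$, and $n\geq 2$, so every $K_i$ is non-trivial. If $D_i$ is not diagonal, then $K_i$ is a proper non-trivial subgroup of $T$ which is normal in $L_i$. Hence $T\not\leq L_i$, and $d_i=|T:L_i\cap T|$ divides $|T:K_i|$.
\end{proof}

\begin{lemma}\label{r2}
If $n\geq 3$, then no $D_i$ is diagonal and $n=3$. Moreover, maximal subgroups $M_i\geq L_i$ of $L$ are as in Lemma \ref{triple}, and they satisfy $L=M_iC_i$ and $C_i\leq M_j$ for $j\neq i$.
\end{lemma}
\begin{proof}
Suppose that $D_1$ is diagonal, with $l$ blocks of size $k$. If $D_2$ is also diagonal, then $|N|$ divides $|G:D_1||G:D_2|$. By Lemma \ref{many}(c), $|G:D_3|$ then divides $|G:N|$, contrary to Lemma \ref{r1}. So $D_2$, and likewise $D_3$, is not diagonal.

By Lemmas \ref{r1} and \ref{many}(c), $(d_2d_3)^{kl}$ divides $|D_1|$, which divides $(|\Aut(T)|\,k!)^l\,l!$. Hence $(d_2d_3)^k$ divides $|\Aut(T)|\,k!$. As $L=L_2L_3$ by (\ref{comp}), this contradicts Lemma \ref{index}(b).

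Thus no $D_i$ is diagonal, and each $L_i$ is a proper supplement to $T$ in $L$. So $T\not\leq M_i$, and the remaining assertions follow from (\ref{comp}) and Lemma \ref{triple}.
\end{proof}

For two factors, the counting in the next proof is similar to that in \cite[Section 4]{FKMS}.

\begin{lemma}\label{r3}
For each $p\in\pi(T)$, there are $i$ and $j$ such that $\Aut_{A_i}(T_j)$ contains an inner automorphism of order $p$.
\end{lemma}
\begin{proof}
Assume not. Then every $A_i\cap N$ is a $p'$-group, so $|A_i|_p\leq|G:N|_p$. Since $|G|$ divides $\prod_i|A_i|$, we get
$$|T|_p^r\leq|G:N|_p^{\,n-1}.$$
If $n=2$, Lemmas \ref{scott} and \ref{arith}(a) yield $|T|_p\leq|\Out(T)|_p$, contrary to Lemma \ref{out}(a). Otherwise $n=3$ by Lemma \ref{r2}, and $p$ does not divide $2|\Out(T)|$ by Lemma \ref{triple2}(b). Then $p^r\leq (r!)_p^2\leq p^{r-1}$, which is absurd.
\end{proof}

This conclusion remains true without (H3).

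\begin{proposition}\label{inner}
Let $G=A_1\cdots A_n$ be a product of pairwise permutable subgroups, let $N$ be a non-abelian minimal normal subgroup of $G$, and let $p\in\pi(N)$. Then some $p$-element of $A_1\cup\dots\cup A_n$ normalises a simple direct factor of $N$ and induces on it an inner automorphism of order $p$.
\end{proposition}
\begin{proof}
We use induction on $|G|+n$, the case $n=1$ being trivial. Passing to $G/C_G(N)$, we may assume that $C_G(N)=1$. If $D_iN<G$ for some $i$, we apply the inductive hypothesis to $D_iN$, factorised as in Lemma \ref{many}(b), and to a minimal normal subgroup of $D_iN$ contained in $N$. If $D_i=G$, we omit the factor $A_i$. In the remaining case (H1)--(H3) hold, and Lemma \ref{r3} applies.
\end{proof}

\begin{corollary}\label{sep}
If $G=A_1\cdots A_n$ satisfies the condition on the indices in the Main Theorem, then $G$ is $\pi$-separable.
\end{corollary}
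\begin{proof}
The condition is inherited by quotients. So it is enough to show that a non-abelian minimal normal subgroup $N$ of $G$ is a $\pi$-group or a $\pi'$-group. Let $p\in\pi\cap\pi(N)$. By Proposition \ref{inner}, some $p$-element $x\in A_1\cup\dots\cup A_n$ acts on a simple direct factor $T_j$ of $N$ as an element $y\in T_j$ of order $p$. Since $T_j$ is subnormal in $G$, the index $i_{T_j}(y)=|T_j:C_{T_j}(x)|$ divides $i_G(x)$. It is therefore a $\pi$-number. All the $T_j$ are isomorphic, so the result follows from Lemma \ref{simple}.
\end{proof}

\subsection{A minimal counterexample to Theorem \ref{der}}

From now on, $G=A_1\cdots A_n$ is a counterexample to Theorem \ref{der} with $|G|+n$ minimal. Thus all the $A_i$ are subordinate to a proper subgroup $H$, which we may take to be maximal. The hypotheses pass to the quotient by the core of $H$, so $H$ is core-free, and $G$ is a primitive permutation group on the cosets of $H$. By Lemma \ref{fks}(a), $n\geq 2$.

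\begin{lemma}\label{m1}
Every minimal normal subgroup $N$ of $G$ is non-abelian and satisfies \emph{(H3)}.
\end{lemma}
\begin{proof}
If $N$ is abelian, then $|G:H|$ is a prime power, and Lemmas \ref{many}(a) and \ref{fks}(b) give a contradiction. The subgroup $D_iN$ is transitive. By Lemma \ref{many}(b), it is a product of $n$ pairwise permutable subgroups in which every element of prime power order has a fixed point. Hence $D_iN=G$ by minimality. Also $D_i\neq G$, since otherwise $A_i$ could be omitted. So $N\not\leq D_i$.
\end{proof}

Let $S$ be the socle of $G$. As $G$ is primitive, $S$ is either a minimal normal subgroup or the direct product of two isomorphic ones (see \cite[Theorem 4.3B]{DM}). Hence $S$ is a direct product of copies of a non-abelian simple group $T$, and $C_G(S)=1$.

\begin{lemma}\label{m2}
If $S$ is not a minimal normal subgroup, then $n=2$, and both $H\cap S$ and $A_1\cap S$ are subdirect in $S$.
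\end{lemma}
\begin{proof}
Let $S=N\times N^*$ with $N\cong N^*\cong T^l$, and let $D$ be one of $H,D_1,\dots,D_n$. Then $G=DN=DN^*$, so $D\cap S$ projects onto both $N$ and $N^*$. Moreover, $D\cap N$ is normalised by $DN^*=G$, so it is trivial, and likewise $D\cap N^*=1$. Hence $|G:D|=|N|$, and $D\cap S$ is subdirect with $l$ blocks of size $2$.

If $n\geq 3$, then $|N|^3$ divides $|G|$ by Lemma \ref{many}(c). So $|T|^l$ divides $|G:S|$, which divides $(2|\Out(T)|)^l\,l!$. This contradicts Lemmas \ref{arith}(a) and \ref{out}(c). Thus $n=2$ and $A_1=D_2$.
\end{proof}

\begin{lemma}\label{m3}
$H\cap S$ is not subdirect in $S$. In particular, $S$ is a minimal normal subgroup, and \emph{(H1)--(H3)} hold with $N=S$.
\end{lemma}
\begin{proof}
Suppose that $H\cap S$ is subdirect. Let $E$ be the product of the simple factors in one of its blocks. Since $H$ is core-free, the block has size $k\geq 2$. Identify $E$ with $T^k$ in such a way that $H\cap E=\{(x,\dots,x):x\in T\}$, and put
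$$W=\Aut_G(E),\qquad U=\Aut_H(E),\qquad W_i=\Aut_{D_i}(E),\qquad X_i=\Aut_{A_i}(E).$$
By Lemma \ref{desc}, $W=UE=W_iE=W_iX_i$, and each $X_i$ is subordinate to $U$ in $W$. As $U$ normalises $H\cap E$, it lies in $\Aut(T)\times\Sigma_k$, with $\Aut(T)$ acting diagonally, and $U\cap E=H\cap E$. So $|W:E|$ divides $|\Out(T)|\,k!$.

An element of prime order in $X_i\cap\Aut(T)^k$ is $E$-conjugate to one of the form $(\alpha,\dots,\alpha)$, so none of its coordinates is trivial. Therefore every coordinate projection is injective on $X_i\cap\Aut(T)^k$. In particular,
\begin{equation}\label{xi}
|X_i| \mbox{ divides } |\Aut(T)|\,k!,\qquad\mbox{and}\qquad |X_i\cap E| \mbox{ divides } |T|.
\end{equation}
When $S$ is minimal normal, we use the notation of Subsection \ref{config}. Each coordinate projection of $W_i\cap E$ then lies in a conjugate of $L_i\cap T$.

Assume that $n\geq 3$. By Lemma \ref{m2}, $S$ is minimal normal. So $d_i^{\,k}$ divides $|E:W_i\cap E|=|W:W_i|$, which divides $|X_i|$. By Lemmas \ref{r2} and \ref{triple2}(a), $(d_i)_p=|T|_p$ for some $i$ and some odd $p\in\pi(T)$. Now (\ref{xi}) contradicts Lemma \ref{out}(c).

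Hence $n=2$, $X_1=W_2$ and $X_2=W_1$. From $W=X_1X_2=X_1E=X_2E$ we obtain that
\begin{equation}\label{count}
|T|^k \mbox{ divides } |X_1\cap E|\,|X_2\cap E|\,|\Out(T)|\,k!.
\end{equation}
By (\ref{xi}) and Lemma \ref{out}(d), it follows that $k=2$.

Suppose that neither $A_1\cap S$ nor $A_2\cap S$ is subdirect. Then $S$ is minimal normal by Lemma \ref{m2}, and $d_1,d_2>1$ by Lemma \ref{r1}. The orders of $X_2\cap E$ and $X_1\cap E$ divide $|T|/d_1$ and $|T|/d_2$, respectively. So $d_1d_2$ divides $2|\Out(T)|$, by (\ref{count}). Then one of $d_1,d_2$ divides $|\Out(T)|$, contrary to Lemma \ref{index}(a).

We may therefore assume that $A_1\cap S$ is subdirect. Then $X_1\cap E$ projects bijectively onto both coordinates, so $X_1\cap E=\{(x,x^{\beta}):x\in T\}$ for some $\beta\in\Aut(T)$. By Lemma \ref{two}(a),
$$|X_2:X_2\cap X_1^g|=|W:X_1|=|T|\qquad\mbox{for all } g\in W.$$
Choose an odd prime $p\in\pi(T)$ which does not divide $|\Out(T)|$, by Lemma \ref{out}(b). In view of (\ref{xi}), $|X_2|_p=|T|_p$, and every $X_2\cap X_1^g$ is a $p'$-group. As $p$ does not divide $|W:E|$, there is an element $(a,b)\in X_2\cap E$ of order $p$. Both $(a,b)$ and $(a,a^{\beta})$ are $E$-conjugate to elements of $H\cap E$. Hence $b$ and $a^{\beta}$ are both conjugate to $a$ in $T$. But then $(a,b)$ is conjugate to $(a,a^{\beta})\in X_1$, a contradiction.

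The last assertion follows from Lemmas \ref{m1} and \ref{m2}.
\end{proof}

We can now pass to the almost simple group $L$ of Subsection \ref{config}.

\begin{lemma}\label{m4}
There is a maximal subgroup $K$ of $L$, not containing $T$, such that $\pi(K\cap T)=\pi(T)$ and every $C_i$ is subordinate to $K$ in $L$.
\end{lemma}
\begin{proof}
By Lemma \ref{r1}, $A_1\cap N\neq 1$, and so $H\cap N\neq 1$. Since $H$ permutes the $T_j$ transitively, Lemma \ref{m3} shows that the projection of $H\cap N$ on $T_1$ is proper and non-trivial. It is normal in $\Aut_H(T_1)$, so this group does not contain $T$. On the other hand, $L=\Aut_H(T_1)T$. Let $K$ be a maximal subgroup of $L$ containing $\Aut_H(T_1)$. Then $T\not\leq K$, and each $C_i$ is subordinate to $K$ by Lemma \ref{desc}(b).

Let $p\in\pi(T)$. By Lemmas \ref{r3} and \ref{desc}(b), some $\Aut_H(T_j)$ contains an inner automorphism of order $p$. By transitivity, so does $\Aut_H(T_1)$.
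\end{proof}

\section{The almost simple case}

We keep $L$, $T$, $K$ and the $C_i$ as in Lemma \ref{m4}. Let $M$ be a maximal subgroup of $T$ containing $K\cap T$. Then $(T,M)$ is one of the pairs in Lemma \ref{list}. Since $L=KT$, each $C_i\cap T$ is subordinate in $T$ to $K\cap T$, and hence to $M$. By Lemma \ref{fks}(a), no $C_i$ is transitive on the cosets of $K$; in particular, no $C_i$ contains $T$. We shall show that all this is impossible.

\begin{lemma}
$n=2$.
\end{lemma}
\begin{proof}
Otherwise $n=3$, and we have subgroups $M_1,M_2,M_3$ as in Lemmas \ref{triple} and \ref{r2}, with $L=M_iC_i$.

Suppose first that $T=\Sp_{2m}(q)'$. If $T$ is $\Alt_6$ or $\Sp_6(2)$, then $K\cap T$ is $\Alt_5$ or $\Sigma_8\cong\Or_6^+(2)$, respectively. So $K$ is conjugate to some $M_i$, and $C_i$ is transitive on the cosets of $K$, a contradiction. In the other cases Lemma \ref{list}(ii) holds, and $M$ is conjugate to $M_i\cap T$, where $i=2$, or $m=2$ and $i=3$. Let $r$ be the prime of Lemma \ref{cyc}. A Sylow $r$-subgroup of $C_i$ lies in $T$ and is cyclic, so it lies in a conjugate of $M$. By Lemma \ref{two}(a), $r$ does not divide $|L:M_i|=|T:M|$, a contradiction.

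Now let $T=\POm_8^+(3)$. Then $M\cong\Omega_7(3)$, the prime of Lemma \ref{cyc} is $5$, and $|M|_5=5$. Since $5$ divides $|L:M_1|$ and $|L:M_2|$, it divides $|C_1|$ and $|C_2|$. The Sylow $5$-subgroups of $C_1$ and $C_2$ are cyclic and subordinate to $M$. They are therefore conjugate to those of $M$, and so to each other. As $C_2\leq M_1$, Lemma \ref{two}(a) shows that $5$ does not divide $|L:M_1|=1120$, which is false.
\end{proof}

Write $A=C_1=L_2$ and $B=C_2=L_1$. By (\ref{comp}) we have $L=AB=AT=BT$, and Lemma \ref{two}(a) gives
\begin{equation}\label{orders}
|T|\,|A\cap B^g|=|A\cap T|\,|B\cap T|\,|L:T|\qquad\mbox{for all } g\in L.
\end{equation}

\begin{lemma}\label{easy}
$L$ is not $2$-transitive on the cosets of $K$, and $(T,M)$ is not one of the pairs in Lemma \ref{cyc}. In particular, case \emph{(ii)} of Lemma \ref{list} does not occur.
\end{lemma}
\begin{proof}
The first assertion follows from Lemma \ref{two}(c). Suppose that there is a prime $r$ as in Lemma \ref{cyc}. The Sylow $r$-subgroups of $A$, $B$ and $M$ lie in $T$ and are cyclic, so those of $A$ and $B$ are conjugate to subgroups of a single cyclic subgroup of $M$. By symmetry, we may assume that a Sylow $r$-subgroup of $A$ lies in a conjugate of $B$. Lemma \ref{two}(a) then gives $|T|_r=|B|_r\leq|M|_r$, whereas $r$ divides $|T:M|$.
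\end{proof}

\begin{lemma}
$T$ is not an alternating group $\Alt_m$ with $m\geq 7$.
\end{lemma}
\begin{proof}
Assume the contrary, so that $L$ is $\Alt_m$ or $\Sigma_m$. As in the proof of Lemma \ref{index}, $K$ is intransitive on the $m$ points. Hence $K$ is the stabiliser of a $k$-subset, where $k<m/2$ and none of $m-k+1,\dots,m$ is prime. By Lemma \ref{easy}, $k\geq 2$ and $m\neq 10$. In particular, $m\geq 9$.

By \cite[Theorem D]{LPS}, after interchanging $A$ and $B$ if necessary, there is $j$ with $1\leq j\leq 5$ such that $\Alt_{m-j}\leq A\leq\Sigma_{m-j}\times\Sigma_j$ and $B$ is $j$-homogeneous. Note that $k\leq m-j$. If $k\leq j$, then $B$ is transitive on $k$-subsets by the Livingstone--Wagner theorem, which is not the case. So $j<k$. If $j\geq 4$, then $B$ is $4$-homogeneous and does not contain $T$, whence $m\in\{9,11,12,23,24,33\}$ (see \cite[Sections 7.3 and 9.4]{DM}). For each of these values, one of $m-4,\dots,m$ is prime. Therefore $j\leq 3$.

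Call a prime power $u=p^a>1$ a \emph{carry} if $(k\bmod u)>(m\bmod u)$. A carry satisfies $u\leq m$. By Legendre's formula, the exponent of $p$ in $\binom{m}{k}$ is the number of carries which are powers of $p$. Call a carry \emph{exceptional} if it is a power of $2$ greater than $m/2$; there is at most one of these. We claim that
\begin{equation}\label{carry}
(m\bmod u)<j\qquad\mbox{for every non-exceptional carry } u.
\end{equation}
Indeed, suppose that $i=(m\bmod u)\geq j$. Take a permutation with $i$ fixed points, including the $j$ points fixed by $\Alt_{m-j}$, whose other cycles have length $u$. If it is odd, then $u$ is even and the number of $u$-cycles is odd and at least $3$; in that case replace two of them by one cycle of length $2u$. We obtain an element of prime power order of $\Alt_{m-j}\leq A$. The size of any subset that it fixes is congruent modulo $u$ to one of $0,1,\dots,i$. So it fixes no $k$-subset, contrary to the fact that $A$ is subordinate to $K$. This proves (\ref{carry}).

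By (\ref{carry}), every non-exceptional carry divides one of $m,m-1,\dots,m-j+1$. Hence $\binom{m}{k}$ divides $2m(m-1)\cdots(m-j+1)$. Since $\binom{m}{k}\geq\binom{m}{j+1}$, we deduce that
$$m-j\leq 2\,(j+1)!.$$
For $j=1$ this gives $m\leq 5$. For $j=2$ it gives $m\leq 14$, and then $k\geq 3$ forces $m=10$. Both are excluded. For $j=3$ we have $m\leq 51$ and $k\geq 4$, so $m\in\{27,28,35,36,51\}$ and $k\in\{4,5\}$. But then $u=8,25,16,11,16$, respectively, is a non-exceptional carry with $(m\bmod u)=3$, contrary to (\ref{carry}).
\end{proof}

\begin{lemma}
$(T,M)$ does not appear in Table \ref{small}.
\end{lemma}
\begin{proof}
The information on individual groups used below is taken from \cite{Atl}.

Suppose that $(T,M)$ is in the right half of the table, and let $Q$ be an $s$-subgroup of $A\cap T$ or $B\cap T$. Then $\chi$ takes the value $c$ on $Q\setminus\{1\}$. So the inner product of $\chi_Q$ with $1_Q$ is $c+(\chi(1)-c)/|Q|$, and $|Q|$ divides $\chi(1)-c$. By (\ref{orders}),
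$$|T|_s\leq(\chi(1)-c)_s^2\,|\Out(T)|_s,$$
which fails in every row.

The groups $\Li_6(2)$, $\PSp_4(7)$ and $\Omega_8^+(2)$ are excluded by Lemma \ref{easy}. If $T$ is $\Alt_6$, $\Sp_6(2)$, $\Ma_{11}$ or $\Ma_{24}$, then $K\cap T=M$ and the action on the cosets of $K$ is $2$-transitive, so the same lemma applies. Three groups remain.

Let $T=\Un_4(2)$. By Lemma \ref{two}(b), there is a Sylow $3$-subgroup $Q=Q_AQ_B\cong C_3\wr C_3$ of $T$, where $Q_A$ and $Q_B$ are subordinate to $M$. If $M=2^4{:}\Alt_5$, which has index $27$, this contradicts Lemma \ref{fks}(b). Let $M=\Sigma_6$. All elements of $M$ are real, while the generators of $Z(Q)$ are not real in $T$. So $Q_A$ and $Q_B$ meet $Z(Q)$ trivially, and neither is normal of order $27$ or more. Since $|Q|=81$, both have order $9$. An element of $Q$ outside the base group has a centraliser of order $9$, which contains $Z(Q)$. Hence both $Q_A$ and $Q_B$ lie in the base group, a contradiction.

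Let $T={}^2\mathrm{F}_4(2)'$. By (\ref{orders}), we may assume that $13$ divides $|A\cap T|$. Then $A\cap T$ lies in a subgroup $\Li_2(25)$, of index $2304$, or $\Li_3(3){:}2$, of index $1600$. Again by (\ref{orders}), $|B\cap T|$ is divisible by $1152$ or by $800$. No maximal subgroup of $T$ has such an order.

Finally, let $T=\Ma_{12}$. Then $K\cap T$ is $\Ma_{11}$ or $\Li_2(11)$, and the first case is $2$-transitive. In the second, $A\cap T$ and $B\cap T$ have no elements of order $4$, and all their involutions lie in a single class of $T$. As $T$ has $2$-rank $3$, their Sylow $2$-subgroups have order at most $8$. We may assume that $11$ divides $|A\cap T|$. Then $A\cap T$ lies in a subgroup $\Li_2(11)$, so $|A\cap T|_2\leq 4$. Since $|T|_2=64$ and $|L:T|\leq 2$, equation (\ref{orders}) forces both $A\cap T$ and $B\cap T$ to have even order, and $A\cap B^g$ to have odd order for every $g$. This is impossible, because their involutions are conjugate.
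\end{proof}

All the cases of Lemma \ref{list} have been ruled out, so Theorem \ref{der} holds. The Main Theorem now follows from Corollary \ref{sep} and Lemma \ref{pisep}.

\end{document}
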